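\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{times,amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\dfn}[1]{\textbf{\textit{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfy}{\boldsymbol{y}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\codebox}[1]{\begin{center}\fbox{\parbox{0.92\columnwidth}{\small\raggedright #1}}\end{center}}
\newcommand{\kw}[1]{\texttt{#1}}
\newcommand{\ind}{\hspace*{1.5em}}

\begin{document}

\title{Asymptotically Optimal Flash Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
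The cells of a flash memory have $q$ levels, and between two block erasures these levels can only rise. A flash code keeps $k$ bits in $n$ such cells while the bits are changed one at a time. If it always survives $t$ changes, its write deficiency is $n(q-1)-t$. For $n\ge k-1$, every flash code has deficiency at least $\frac12(k-1)(q-1)$. The best previous construction has deficiency $O(\max\{q,\log k\}\,k\log k)$ for $n\ge k^2$.

In this paper, we close the gap. We construct codes of deficiency $O(qk)$ for all $n$, $k$ and $q$. We then reduce the deficiency to $\frac12(k-1)(q-1)+O(k(q^2\log q)^{1/3})$. Hence the lower bound is asymptotically exact as $q$ grows, uniformly in $k$ and $n\ge k-1$. Finally, at every fixed rate $k/n<1$, we obtain codes that guarantee $\Omega(nq)$ writes, in place of $\Omega(nq/\log k)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A flash memory stores data as charge in \dfn{cells}, and the charge of a cell is read as one of the \dfn{levels} $0,1,\dots,q-1$. Cells can be raised individually. To lower one, however, a large block of cells has to be erased, which is slow and wears the device out. One would therefore like to represent data so that many updates can be made by raising levels alone.

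This problem goes back to the write-once memories of Rivest and Shamir~\cite{RS82}. The version studied here is due to Jiang, Bohossian and Bruck~\cite{JBB07,JBB10}. An $(n,k,t)_q$ \dfn{flash code}, or floating code, holds $k$ bits in $n$ cells and supports every sequence of $t$ \dfn{writes}, each of which flips one bit. A write consumes at least one of the $n(q-1)$ available levels. The shortfall $n(q-1)-t$ is the \dfn{write deficiency} of the code, and $\delta_q(n,k)$ denotes its minimum over all codes.

How large is $\delta_q(n,k)$? It was proved in~\cite{JBB07} that
\begin{equation}\label{eq:lower}
\delta_q(n,k)\ \ge\ \tfrac12(q-1)\min\{n,k-1\},
\end{equation}
and that this is attained, up to rounding, when $k=2$. For general $k$, Jiang and Bruck~\cite{JB08} gave codes whose deficiency grows with $n$. Yaakobi, Vardy, Siegel and Wolf~\cite{YVSW08} removed the dependence on $n$ and achieved $O(qk^2)$. Yaakobi, Mahdavifar, Siegel, Vardy and Wolf~\cite{MSVWY09,YMSVW} then proved that
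\begin{equation}\label{eq:old}
\delta_q(n,k)\ =\ O\bigl(\max\{q,\log k\}\,k\log k\bigr)
\end{equation}
for $n\ge k^2$, and suggested that the gap to~\eqref{eq:lower} could be narrowed. Later work such as~\cite{K12,TK13} concerns the average deficiency. To our knowledge, \eqref{eq:old} has remained the best worst-case bound. When the rate $k/n$ is constant, the codes of~\cite{YMSVW} and the trajectory codes of~\cite{JLSB} guarantee $\Omega(nq/\log k)$ writes.

In this paper, we show that~\eqref{eq:lower} has the right order for all parameters, and the right leading constant for large $q$. Our main result, Theorem~\ref{thm:main}, is that for all $q\ge2$, $k\ge2$ and $n\ge k-1$,
\begin{equation}\label{eq:main}
0\le\delta_q(n,k)-\tfrac12(k-1)(q-1)\le O\bigl(k(q^2\log q)^{1/3}\bigr).
\end{equation}
For binary cells, this replaces $O(k\log^2k)$ by the optimal $\Theta(k)$. The codes are explicit. The implied constant is absolute but very large, so the improvement is an asymptotic one.

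We build on two ideas from~\cite{YMSVW}: a block of cells can carry an index in the cyclic order in which it is filled, and unfinished blocks can be cut into smaller ones and reused in a later stage. In~\cite{YMSVW} there are about $\log k$ stages, and each stores about $k\log k$ bits of index information. Our aim is to make the costs of the stages form a convergent series. In Section~\ref{sec:ledger}, we show how to record the allocation of memory with a constant number of bits per allocated item, however many clients there are. In Section~\ref{sec:blocks}, we choose the cyclic orders so that blocks left by earlier stages can be recognized without any index. Section~\ref{sec:order} combines these tools with perfect hashing to obtain deficiency $O(qk)$. Section~\ref{sec:sharp} adds a final phase, in which the least used cells carry two bits each, and proves~\eqref{eq:main}. Section~\ref{sec:rate} treats codes of constant rate.

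\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{0,1,\dots,m-1\}$ and assume that $k\ge2$. Logarithms are binary, and implied constants are absolute unless stated otherwise.

A flash code consists of a \dfn{decoding map} $\cD:[q]^n\to\{0,1\}^k$ and an \dfn{encoding map} $\cE:[k]\times[q]^n\to[q]^n\cup\{\E\}$, where $\E$ calls for an erasure. If $\bfy=\cE(i,\bfx)\ne\E$, then $\bfy\ge\bfx$ in every coordinate, and $\cD(\bfy)$ is $\cD(\bfx)$ with bit $i$ flipped. The cells and the information vector $(v_0,\dots,v_{k-1})$ are initially zero. Both maps see only the current levels and not their history. We specify them only on states that can be reached.

\begin{definition}
A flash code $\C$ \dfn{guarantees $t$ writes} if no sequence of at most $t$ writes leads to $\E$. Its \dfn{deficiency} is $\delta(\C)=n(q-1)-t$ for the largest such $t$.
\end{definition}

The \dfn{weight} of a set of cells is the sum of their levels, and its \dfn{parity} is the weight modulo $2$. As in~\cite{YMSVW}, a cell or a block of cells is \dfn{full} if every level in it is $q-1$, and \dfn{empty} if every level is $0$. It is \dfn{live} if it is not full, and \dfn{active} if it is live and not empty.

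We will need to number the elements of a set without storing the set. The following form of minimal perfect hashing is known; the construction is the fingerprinting method of~\cite{MSSZ14,LRCP17}. We include a proof for completeness.

\begin{lemma}\label{lem:hash}
Let $U\ge2$ and $S\subseteq[U]$. There is a self-delimiting string of at most $4|S|+O(\log^2U)$ bits which, together with $U$, determines a function that maps $S$ bijectively onto $[\,|S|\,]$.
\end{lemma}

\begin{IEEEproof}
Let $\pi\le2U$ be the least prime with $\pi\ge U$, and let $s=|S|$. Two distinct keys collide under at most a fraction $1/(2s)$ of the maps
\[
x\mapsto((\alpha x+\beta)\bmod\pi)\bmod 2s,
\]
where $\alpha,\beta\in[\pi]$ and $\alpha\ne0$~\cite{CW79}. Hence, under one of these maps, fewer than $s/2$ keys of $S$ take part in a collision. Record $s,\alpha,\beta$ and a table of $2s$ bits marking the values taken by exactly one key. Repeat on the keys that collided, and finish by recording $s=0$ when none remain. There are $O(\log U)$ rounds, and the tables have at most $4|S|$ bits in total. A key of $S$ first hits a marked entry in the round in which it does not collide. Map it to the rank of that entry among all marked entries.
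\end{IEEEproof}

\section{Write-Once Allocation}\label{sec:ledger}

Suppose that $K$ \dfn{clients} request \dfn{items} from the set $[N]$, one at a time and in any order. A client may make many requests. Each request is either refused or granted by assigning a new item to the client permanently. We want to record the assignment in \dfn{write-once bits}, which start at $0$ and may only change to $1$.

Writing a name next to each item takes $N\log K$ bits. We avoid the logarithm by letting neighboring items share most of a name. Items are passed down a tree in intervals that are halved at each step, much as in buddy allocation~\cite{Kn65}.

Fix an integer $a\ge0$ and put $K'=\lceil K/2^a\rceil$. Let $H\ge1$ be the least integer with $4^H\ge K'$, so that $4^H\le4K'$. Take a complete $4$-ary tree of height $H$, with the leaves at height $0$, and place at most $2^a$ clients at each leaf. For $0\le h<H$, an \dfn{$h$-interval} is a subset of $[N]$ of the form $\{b2^h,\dots,(b+1)2^h-1\}$.

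A node of height $h<H$ receives $h$-intervals from its parent. Every interval has a \dfn{tag} of four bits. When the interval is passed to a child, one of these bits is set to show which child it was. Every item has $a$ further bits, which name a client within a leaf. The root \dfn{holds} all the untagged $(H-1)$-intervals, and any other internal node holds the untagged halves of the intervals it has received.

\head{Serving a request:}
Find the lowest internal node that lies above the client and holds an interval. If there is none, refuse. Otherwise this node passes the first interval it holds to its child on the path to the client. That child passes on the first half of the interval, and so on, until the leaf receives a single item. The client's name within the leaf is then written in the $a$ bits of the item.

\head{Reading the assignment:}
The tags of a tagged interval and of the larger intervals containing it spell out the path to the node that received it. Thus the bits determine what each node holds, which items are assigned, and to whom.

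\smallskip
We call this structure a \dfn{$(K,N,a)$-ledger}.

\begin{example}
Let $K=16$, $N=6$ and $a=0$. The children of the root serve clients $0$--$3$, $4$--$7$, $8$--$11$ and $12$--$15$. Requests from clients $5,14,6,5$ are granted items $0,2,1,4$, respectively. A request from client $0$ is now refused, with items $3$ and $5$ still unassigned.
\end{example}

\begin{lemma}\label{lem:ledger}
A $(K,N,a)$-ledger has at most $(a+8)N$ write-once bits. It refuses a request only if fewer than $2\lceil K/2^a\rceil$ items are unassigned.
\end{lemma}

\begin{IEEEproof}
There are at most $2N$ intervals, which gives the first claim. An internal node other than the root receives an interval only when it holds none, and it passes on one half at once. So between requests such a node holds at most $2^{h-1}$ items, where $h$ is its height. At a refusal the root holds nothing, and fewer than $2^{H-1}$ items lie outside all $(H-1)$-intervals. The number of unassigned items is therefore less than
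\[
\sum_{h=1}^{H}4^{H-h}2^{h-1}\ <\ \frac{4^H}{2}\ \le\ 2K'.
\]
\end{IEEEproof}

\section{Nested Cyclic Blocks}\label{sec:blocks}

Consider a block of $g$ cells $x_0,\dots,x_{g-1}$, where $g$ is even and subscripts are taken modulo $g$. As in the index-less codes of~\cite{YMSVW}, we fill it one level at a time, first raising $x_s$ to $q-1$, then $x_{s+1}$, and so on. A state reached in this way is an \dfn{arc} with \dfn{start} $s$. To \dfn{increment} an arc is to take the next step of this process.

An active arc determines its start, which is the only $s$ with $x_s>x_{s-1}$. An increment flips the parity of the block. Since $g$ is even, empty and full blocks both have parity $0$.

For $j\ge3$, define
\begin{align*}
g_j&=2^{j^3},\\
r_j&=g_{j+1}/g_j=2^{3j^2+3j+1},\\
d_j&=g_j/(2g_{j-2})=2^{6j^2-12j+7}.
\end{align*}
What matters in this choice is that $d_j$ is much larger than $r_j$, and that $\sum_j1/\log d_j$ converges. A \dfn{$j$-block} is a block of $g_j$ cells. A $(j+1)$-block is the \dfn{parent} of the $r_j$ consecutive $j$-blocks into which it divides. A $j$-block that is an active arc is called
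\begin{itemize}
\item \dfn{plain} if its start is a multiple of $g_{j-1}$;
\item \dfn{labelled}, with label $\lambda\in[d_j]$, if its start is $(2\lambda+1)g_{j-2}$.
\end{itemize}
No block is both, because $g_{j-1}/g_{j-2}$ is even. We \dfn{open} an empty $j$-block with label $\lambda$ by raising cell $(2\lambda+1)g_{j-2}$ to level $1$. A block is \dfn{proper} if it is empty, full, plain or labelled, and its \dfn{load} in these four cases is $0$, $0$, $1$ and $2$, respectively.

\begin{example}
Let $q=3$. The arcs of weight $15$ in a block of $12$ cells with starts $8$ and $6$ are
\[
(2221\,|\,0000\,|\,2222)\quad\text{and}\quad(2100\,|\,0022\,|\,2222).
\]
The first start lies on a cut, and only one piece is active. The second does not, and there are two active pieces, which are arcs with starts $0$ and $2$.
\end{example}

\begin{lemma}\label{lem:split}
Each child of a proper $(j+1)$-block is empty, full or plain. The number of plain children is at most the load of the parent.
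\end{lemma}

\begin{IEEEproof}
We may assume that the parent is active, with start $s$. Whether it is plain or labelled, $s$ is a multiple of $g_{j-1}$. The child containing cell $s$ is an arc with start $s\bmod g_j$, and the others are arcs with start $0$. So every active child is plain.

If the parent is plain, then $g_j$ divides $s$. The children are then filled one after another, and at most one is active. If the parent is labelled, the same is true of the children that do not contain cell $s$, so at most two children are active.
\end{IEEEproof}

\section{Order-Optimal Construction}\label{sec:order}

The code $\C$ of this section runs through stages numbered downward, and stage $j$ writes in $j$-blocks. By Lemma~\ref{lem:split}, the active blocks that a stage inherits are plain, so they cannot be confused with the labelled blocks that it opens. The inherited blocks are divided evenly among the bits by a hash function. A bit must finish its share before it opens a new block, and this stops active blocks from accumulating. Empty blocks are handed out by a ledger to teams of $d_j$ bits, within which the labels identify the bits. A stage is described by $O(k)$ bits, and we store $\log d_j$ of these at the price of a single level. Storing data in the positions of a few raised cells is a familiar device for write-once memories~\cite{RS82,WJ}.

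\head{Memory layout:}
Let $j_0$ be a sufficiently large absolute constant. Let $J\ge j_0$ be the least integer for which $d_J\ge k$ or $kg_J>n$. The stages are $J,J-1,\dots,j_0$. By the choice of $J$,
\begin{equation}\label{eq:range}
d_j<k\quad\text{and}\quad kg_j\le n\qquad(j_0\le j<J).
\end{equation}
For each $j$ in this range, put
\[
m_j=\Bigl\lceil\frac{42k}{\log d_j}\Bigr\rceil,\quad
K_j=\Bigl\lceil\frac{k}{d_j}\Bigr\rceil,\quad
N_j=\Bigl\lceil\frac{6k}{2^j}\Bigr\rceil .
\]
We reserve for stage $j$ a \dfn{header} of $m_j$ $j$-blocks, a $(K_j,N_j,0)$-ledger kept in $8N_j$ cells at levels $0$ and $1$, and one \dfn{flag} cell. Since $k>d_j$, we have $m_j=O(k/j^2)$, $N_j=O(k/2^j)$ and $K_j\le2k/d_j$. So, if $j_0$ is large enough,
\begin{equation}\label{eq:sums}
\sum_{j=j_0}^{J-1}m_j\le\frac k2,\qquad
\sum_{j=j_0}^{J-1}(8N_j+1)\le\frac k2,
\end{equation}
and
\begin{equation}\label{eq:waste}
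3K_j2^jr_j\le k\qquad(j_0\le j<J).
\end{equation}
If $J=j_0$, nothing is reserved. Otherwise at most $kg_{J-1}\le n$ cells are reserved, so the reserved cells fit in the memory.

The other cells form the \dfn{main area}, which we cut into $J$-blocks. If the last block is short, we complete it by putting imaginary full cells in front of it. It is then a plain block with start $0$.

\head{Stage $J$:}
If $d_J<k$, this stage ends before any write. Otherwise it is the index-less code of~\cite{YMSVW} with our labels. The bit $v_i$ is the parity of the $J$-block with label $i$, or $0$ if there is no such block. A write to bit $i$ increments that block if it exists, and otherwise opens the first empty $J$-block with label $i$. If neither is possible, the stage ends.

The $J$-blocks of the main area that are live at the end of stage $J$ are the \dfn{survivors}. There are at most $k$ of them. Indeed, if $d_J<k$ then $n<kg_J$. If $d_J\ge k$, the survivors are at most $k-1$ labelled blocks and possibly the completed short block.

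For $j_0-1\le j<J$, the \dfn{work area} $W_j$ is the concatenation of the survivors and the headers of stages $J-1,\dots,j+1$. It is divided into $(j+1)$-blocks and has at most $U=2kg_J$ cells. The \dfn{position} of a block is the index in $W_j$ of its first cell. We will prove that the following holds at the end of each stage $j$.

\head{Property $P_j$:}
\emph{All survivors are live. All $j$-blocks of $W_{j-1}$ are proper, at most $2k$ of them are empty, and their total load is at most $3k+2\sum_{i=j}^{J-1}m_i$.}

\smallskip
By~\eqref{eq:sums}, this load is at most $4k$, and so at most $6k$ of these blocks are live. We now define stage $j<J$, assuming $P_{j+1}$.

\head{Transition procedure $\cT_j$:}
By Lemma~\ref{lem:split}, at most $4k$ of the $j$-blocks of $W_j$ are active, and they are all plain. Call the first live $j$-block of each survivor an \dfn{anchor}. Anchors are not written during stage $j$; their purpose is to keep the survivors recognizable.

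Apply Lemma~\ref{lem:hash} twice. Let $f$ number the positions of the plain $j$-blocks of $W_j$ that are not anchors, and let $f'$ number the positions of the live $(j+1)$-blocks of $W_j$. A live non-anchor $j$-block whose parent has position $b'$ belongs to the \dfn{lot} $\lfloor f'(b')/2^j\rfloor\in[N_j]$. Bit $i$ belongs to the \dfn{team} $\lfloor i/d_j\rfloor\in[K_j]$. The teams are the clients of the ledger, and the lots are its items. Throughout the stage, each active non-anchor $j$-block of $W_j$ has an \dfn{owner}:
\begin{itemize}
\item a plain block in position $b$ is owned by bit $f(b)\bmod k$;
\item a block with label $\lambda$, in a lot assigned to team $\theta$, is owned by bit $\theta d_j+\lambda$.
\end{itemize}
Choose $\sigma\in\{0,1\}^k$ so that the current information vector satisfies
\begin{equation}\label{eq:decode}
v_i\ \equiv\ \sigma_i+\sum_{\bfx\text{ owned by }i}\mathrm{parity}(\bfx)\pmod 2 .
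\end{equation}

The vector $\sigma$ and the descriptions of $f$ and $f'$ take at most $k+16k+24k+O(\log^2U)$ bits. Since $d_{J-1}<k$, we have $J=O(\sqrt{\log k})$ and $\log^2U=O(\log^3k)$, with constants independent of $j_0$. As $k>d_{j_0}$, the total is at most $42k$ bits if $j_0$ is large enough. Pad this string, cut it into $m_j$ words of $\log d_j$ bits, and open the $m_j$ header blocks with these words as labels. Finally, raise the flag of stage $j$ to $1$.

\head{Decoding map $\cD_j$:}
The current stage is the least $j$ whose flag is raised, or $J$ if there is none. For $j<J$, find the live $J$-blocks of the main area, and from them $W_j$ and the anchors. Read $\sigma$, $f$ and $f'$ from the header, and the assignment of lots from the ledger. Output the vector given by~\eqref{eq:decode}.

\head{Encoding map $\cE_j$:}
A write to bit $i=\theta d_j+\lambda$, where $\lambda\in[d_j]$, is carried out as follows.
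\codebox{%
\kw{if} (bit $i$ owns an active block)\\
\ind increment the first such block;\\
\kw{else} \{\\
\ind \kw{while} (no lot of team $\theta$ contains an empty block) \{\\
\ind\ind request a lot for team $\theta$;\\
\ind\ind \kw{if} (the request is refused) end stage $j$;\\
\ind \}\\
\ind open the first such empty block with label $\lambda$;\\
\}}
When a stage $j>j_0$ ends, the encoder applies $\cT_{j-1}$ and passes the pending write to $\cE_{j-1}$. When stage $j_0$ ends, the code \dfn{stops} and returns $\E$.

\begin{lemma}\label{lem:invariant}
Every stage $j$ decodes correctly, and $P_j$ holds when it ends.
\end{lemma}

\begin{IEEEproof}
In stage $J$, a write to bit $i$ flips the parity of the one block that represents $i$, and a block loses its label only when it becomes full, with parity $0$. So decoding is correct. The at most $k$ survivors are proper, which gives $P_J$.

Let $j<J$ and assume $P_{j+1}$. An anchor is never written, and the blocks before it in its survivor are full. So the survivors remain exactly the live $J$-blocks of the main area, and the anchors remain their first live $j$-blocks. The header of stage $j$ lies outside $W_j$ and is unchanged during the stage. Hence $W_j$, the anchors, $\sigma$, $f$ and $f'$ can be recovered from the current levels.

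Increments preserve the start of an arc, and newly opened blocks are labelled. Thus a block that is now plain was plain at the transition, and a block that is now live had a live parent then. So $f$ and $f'$ are evaluated only on the sets they were built for, and a block keeps its owner until it is full. A write to bit $i$ flips the parity of one block, which is owned by $i$ while it is active and has parity $0$ otherwise. Assigning a new lot changes no owner. Therefore~\eqref{eq:decode} is preserved, and all $j$-blocks stay proper.

Next we bound the load. At the transition, let $A\le k$ be the number of plain anchors, let $M$ be the number of other plain blocks, and let $M_i$ of these be owned by bit $i$. By Lemma~\ref{lem:split}, $A+M$ is at most the total load in $P_{j+1}$. A bit opens a block only when it owns no active block. So at any time it owns either some of its $M_i$ plain blocks or a single labelled block, and these have load at most $\max\{M_i,2\}$.

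Each $M_i$ equals $\lfloor M/k\rfloor$ or $\lceil M/k\rceil$. Hence either all $M_i\ge2$ or all $M_i\le2$, and
\[
\sum_{i\in[k]}\max\{M_i,2\}=\max\{M,2k\}.
\]
Adding the anchors and the $m_j$ labelled header blocks, the $j$-blocks of $W_{j-1}$ have total load at most $\max\{A+M,3k\}+2m_j$, as required.

It remains to count the empty blocks when the stage ends. At most $k$ of them are anchors, and none is in the header of stage $j$. By Lemma~\ref{lem:ledger}, fewer than $2K_j$ lots are unassigned. A team requests a lot only when its earlier lots have no empty block, so at most $K_j$ assigned lots contain one. A lot has at most $2^jr_j$ blocks. By~\eqref{eq:waste}, the lots contain at most $k$ empty blocks in all.
\end{IEEEproof}

\begin{theorem}\label{thm:order}
Let $\gamma=6g_{j_0}+1$. Whenever $\C$ stops, at most $\gamma k$ cells are live, and the weight of the memory exceeds the number of completed writes by at most $k$. Thus $\delta(\C)\le\gamma k(q-1)+k$, and
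\[
\delta_q(n,k)=\Theta\bigl(q\min\{n,k\}\bigr)
\]
for all $n\ge1$, $k\ge2$ and $q\ge2$.
\end{theorem}

\begin{IEEEproof}
By $P_{j_0}$, at most $6kg_{j_0}$ cells of $W_{j_0-1}$ are live. Every other live cell is a ledger cell or a flag, and there are at most $k/2$ of those. Each write raises one cell by one level. Besides this, one level is spent in each header block, and at most one in each ledger cell and flag. By~\eqref{eq:sums}, these add up to at most $k$. The bound on $\delta(\C)$ follows. The last claim now follows from~\eqref{eq:lower} and the trivial bound $\delta_q(n,k)\le n(q-1)$.
\end{IEEEproof}

\head{Remark.}
Both maps are computable in time polynomial in $n$, $k$ and $\log q$. The only step that needs comment is the choice of $\alpha,\beta$ in Lemma~\ref{lem:hash}. Exhaustive search suffices, since $U\le2kg_{J-1}^2\le2n^2$ whenever the lemma is used.

\section{Attaining the Leading Constant}\label{sec:sharp}

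When $\C$ stops, almost all of its deficiency consists of unused levels in $O(k)$ cells. We now build a code $\C^*$ that goes on writing in these cells. While enough of them remain, each bit has its own cell. After that, some cells must carry two bits, at an average price of two levels per write. We give this task to as few cells as possible, and always to the lowest ones. The representation of two bits by a residue modulo $4$, and the reuse of binary records in successive pairs of levels, both appear in~\cite{YMSVW}.

Assume that $q$ exceeds a sufficiently large absolute constant $q_0$, and put
\[
B=\bigl\lceil(q^2\log q)^{1/3}\bigr\rceil,\quad
L=\Bigl\lfloor\frac{q-1}{B}\Bigr\rfloor,\quad
a=\Bigl\lceil\log\frac{B^2}{q}\Bigr\rceil .
\]
Let $p=4\lceil k/2^a\rceil$ if $k>2^a$, and let $p=0$ otherwise. In both cases $p\le8k/2^a\le8kq/B^2$. Since $q^2\log q\le B^3$, we have
\begin{equation}\label{eq:param}
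L2^a\le2B\quad\text{and}\quad(a+9)pq=O(kB).
\end{equation}

We reserve one \dfn{switch} cell. If $p>0$, we also reserve a $(k,p,a)$-ledger and one \dfn{counter} cell, which together occupy at most $(a+9)p$ cells. If $n$ is too small for this, then $n(q-1)=O(kB)$ by~\eqref{eq:param}, and we let $\C^*$ be any code.

Otherwise, $\C^*$ runs $\C$ on the unreserved cells until $\C$ stops, and then raises the switch to level $1$. The switch and the cells of $\C$ are from then on called \dfn{data cells}. Let $X$ be the set of data cells that are live at this moment. By Theorem~\ref{thm:order}, $|X|\le\gamma k+1$.

A cell at level $x$ is in \dfn{band} $\lfloor x/B\rfloor$. A data cell is \dfn{usable} if its band is less than $L$. All usable cells lie in $X$, and an unusable data cell has fewer than $B$ levels left. A usable cell is \dfn{worn} if $x\bmod B\ge B-3$. Writing continues in rounds $\tau=1,2,\dots$, each of which is preceded by the following procedure.

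\head{Transition procedure $\cT^*$:}
\begin{enumerate}
\item Raise each worn cell to the next multiple of $B$.
\item Let $u$ be the number of usable cells, and let
\[
\nu=\max\{0,\,k+p-u\}.
\]
If $2\nu>k$, return $\E$. Otherwise list the usable cells by increasing band, breaking ties by address. The first $\nu$ are \dfn{double} cells, and are the \dfn{homes} of the pairs of bits $(0,1),\dots,(2\nu-2,2\nu-1)$. The next $k-2\nu$ are \dfn{single} cells, and are the homes of the other bits in order. The next $p$ are \dfn{spare} cells. In all, $k+p-\nu\le u$ cells are used.
\item Raise each of these cells as little as possible so that the home of $(2i,2i+1)$ has level $v_{2i}+2v_{2i+1}$ modulo $4$, each single cell has the parity of its bit, and each spare has even level.
\item If $p>0$, bring the counter and all ledger cells to level $\tau-1$. In round $\tau$, levels $\tau-1$ and $\tau$ represent $0$ and $1$ in a fresh ledger, whose clients are the bits and whose items are the spares.
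\end{enumerate}
No cell is worn after step 1. Step 3 raises a home by at most $3$ and a spare by at most $1$. So it changes no band, and each spare can still be raised within its band.

\head{Decoding map $\cD^*$:}
If the switch is at level $0$, use the decoder of $\C$. Otherwise compute the homes and spares from the bands, as in step 2. Read bit $i$ from its home according to step 3, and add to it the levels of the spares assigned to $i$, modulo $2$.

\head{Encoding map $\cE^*$:}
For a write to bit $i$, let $\Delta$ be the increase of its home that flips $i$ alone. For a single cell, $\Delta=1$. For the second bit of a double cell, $\Delta=2$. For the first bit, $\Delta$ is $1$ if the level is even and $3$ if it is odd.
\codebox{%
\kw{if} (the home of $i$ can rise by $\Delta$ within its band)\\
\ind raise it by $\Delta$;\\
\kw{else if} (a spare assigned to $i$ can rise within its band)\\
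\ind raise the first such spare by $1$;\\
\kw{else} \{\\
\ind request a spare for bit $i$;\\
\ind \kw{if} ($p=0$ or the request is refused) end the round;\\
\ind \kw{else} raise the new spare by $1$;\\
\}}
When a round ends, $\cT^*$ is applied and the pending write is tried again. No data cell changes band during a round, so the decoder finds the homes and spares that $\cT^*$ chose. Each write then flips exactly the intended bit. The next lemma shows that the ledger does not run out of levels if $q_0$ is large enough.

\begin{lemma}\label{lem:rounds}
At most $2(\gamma+1)B$ rounds are completed.
\end{lemma}

\begin{IEEEproof}
When a bit makes a request, its home and all its spares are worn, and they remain so until the round ends. Associate its first request in the round with its home, and each later request with the spare granted at its previous request. No cell is associated with more than two requests.

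If $p>0$, Lemma~\ref{lem:ledger} shows that a completed round has more than $p-2\lceil k/2^a\rceil\ge2k/2^a$ requests. So it ends with at least $k/2^a$ worn cells. If $p=0$, it ends with at least $1\ge k/2^a$ worn cells. All worn cells move up a band at the next transition, and a cell of $X$ can do so at most $L$ times. By~\eqref{eq:param}, the number of completed rounds is at most $|X|L2^a/k\le2(\gamma+1)B$.
\end{IEEEproof}

Now fix a sequence of writes that ends in $\E$. For $c\in X$, let $y_c$ be the level of $c$ after step 1 of the last transition. Let $D_c\le y_c$ be the total amount by which writes raised $c$ while it was a double cell. Define the \dfn{loss} of $c$ as
\[
\ell(c)=(q-1-y_c)+\tfrac12D_c .
\]
To bound the total loss, we pair the cells that were exhausted with those that were not. If one cell of a pair ends low, the other cannot have been a double cell for long.

\begin{lemma}\label{lem:pair}
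$\displaystyle\sum_{c\in X}\ell(c)\le\tfrac12(k-1)(q-1)+O(kB)$.
\end{lemma}

\begin{IEEEproof}
Let $\kappa=k+p-1$. Consider the first transition in which step 2 finds at most $\kappa$ usable cells; the last transition has this property, so there is one. Let $V$ be the set of these usable cells. There were no double cells earlier, so each $c\in X\setminus V$ has $D_c=0$ and $\ell(c)<B$. These cells contribute $O(kB)$.

Add dummy cells to $V$, unusable and of loss $0$, until $|V|=\kappa$. In this transition and in every later one,
\begin{equation}\label{eq:nu}
\nu=1+\#\{\text{unusable cells of }V\}.
\end{equation}
At the last transition, let $e_1,\dots,e_z$ be the unusable cells of $V$ in the order in which they became unusable, with the dummies first. Let $c_1,\dots,c_u$ be the usable cells, in order of increasing final band. The stopping rule gives $2(z+1)>k$, and hence
\begin{equation}\label{eq:unpaired}
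u-z=\kappa-2z\le p .
\end{equation}

Let $i\le\min\{u,z\}$ and write $y=y_{c_i}$. We claim that
\begin{equation}\label{eq:pair}
\ell(e_i)+\ell(c_i)\le q-1+2B .
\end{equation}
This is clear if $e_i$ is a dummy. Otherwise consider any round in which $e_i$ is a double cell. It is usable in that round, so at most $i-1$ cells of $V$ are unusable, and $\nu\le i$ by~\eqref{eq:nu}. Thus $e_i$ is among the first $i$ usable cells in order of band. In the same round, the $i$ cells $c_1,\dots,c_i$ are usable and have band at most $\lfloor y/B\rfloor$, because levels never fall. So the band of $e_i$ is at most $\lfloor y/B\rfloor$ too, and its level stays below $y+B$ throughout the round. It follows that $D_{e_i}\le y+B$. Therefore
\[
\ell(e_i)+\ell(c_i)\le B+\frac{y+B}{2}+(q-1-y)+\frac y2,
\]
which proves~\eqref{eq:pair}.

An unpaired $e_i$ has loss at most $\frac12(q-1)+B$. An unpaired $c_i$ has loss at most $q-1$, and by~\eqref{eq:unpaired} there are at most $p$ such cells. Hence
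\begin{align*}
\sum_{c\in V}\ell(c)&\le\kappa\Bigl(\frac{q-1}2+B\Bigr)+p\,\frac{q-1}{2}\\
&=\tfrac12(k-1)(q-1)+p(q-1)+\kappa B .
\end{align*}
By~\eqref{eq:param}, the last two terms are $O(kB)$.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
For all $n\ge1$, $k\ge2$ and $q\ge2$,
\[
\delta_q(n,k)\le\tfrac12(k-1)(q-1)+O\bigl(k(q^2\log q)^{1/3}\bigr).
\]
Consequently, for all $n\ge k-1$,
\[
\delta_q(n,k)=\frac{(k-1)(q-1)}{2}\biggl(1+O\Bigl(\Bigl(\frac{\log q}{q}\Bigr)^{1/3}\Bigr)\biggr).
\]
\end{theorem}

\begin{IEEEproof}
For $q\le q_0$, Theorem~\ref{thm:order} gives deficiency $O(k)$, which suffices. Let $q>q_0$, and suppose that $\C^*$ returns $\E$ after $t$ completed writes. Credit one level to each of these writes. Each of the other $n(q-1)-t$ levels is of one of the following kinds.
\begin{enumerate}
\item Levels of the counter and of the $(k,p,a)$-ledger. There are $O(kB)$ of them by~\eqref{eq:param}.
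\item Levels spent by $\C$ beyond one per write, and the first level of the switch. There are at most $k+1$ of them by Theorem~\ref{thm:order}.
\item Levels spent in steps 1 and 3 of $\cT^*$. Each transition spends at most $6|X|$, so Lemma~\ref{lem:rounds} gives a total of $O(kB)$.
\item Levels spent by writes to double cells beyond one per write. Suppose that $w$ writes raise a double cell by $D$ in one round. The increases for its first bit alternate between $1$ and $3$, and those for its second bit equal $2$. So $D\le2w+1$, that is, $D-w\le(D+1)/2$. Over all cells and rounds, this gives at most $\frac12\sum_{c\in X}D_c+O(kB)$.
\item Unused levels of data cells. There are $\sum_{c\in X}(q-1-y_c)$ of them.
\end{enumerate}
Thus $n(q-1)-t\le\sum_{c\in X}\ell(c)+O(kB)$, and Lemma~\ref{lem:pair} gives the first claim. The second follows from~\eqref{eq:lower}.
\end{IEEEproof}

\section{Codes of Constant Rate}\label{sec:rate}

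Let $k/n=R$ for a fixed $R<1$. By Theorem~\ref{thm:main}, the best codes guarantee $(1-R/2+o(1))\,nq$ writes as $n$ and $q$ both grow. For small $q$, on the other hand, our bounds on the deficiency may exceed $n(q-1)$. In that case we use the layered scheme of~\cite[Section~VI]{YMSVW}, with its list of indices replaced by a ledger.

Let $a$ be the least positive integer with $2^a\ge4(a+8)/(1-R)$, and let $N=\lfloor(n-k-1)/(a+8)\rfloor$. The memory has room for $k$ \dfn{base} cells, one counter cell, and a $(k,N,a)$-ledger whose clients are the bits. Writing proceeds in phases $\tau=1,\dots,q-1$. In phase $\tau$ the counter is at level $\tau-1$, and levels $\tau-1$ and $\tau$ of the other cells represent $0$ and $1$.

The value of bit $i$ is the bit in the $i$-th base cell plus the number of items assigned to $i$, modulo $2$. A write to bit $i$ is simply a request by client $i$. If a request is refused in phase $\tau<q-1$, we bring all cells to level $\tau$, copy the information vector into the base cells, and repeat the request in the new phase. A refusal in phase $q-1$ produces $\E$.

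\begin{theorem}\label{thm:rate}
For $k/n=R<1$ and every $q\ge2$, there is a flash code that guarantees at least
\[
(q-1)\Bigl(\frac{(1-R)n}{2(a+8)}-4\Bigr)
\]
writes. Hence, for fixed $R$ and large $n$, the optimal number of writes is $\Theta(nq)$, with constants depending only on $R$.
\end{theorem}

\begin{IEEEproof}
If $N<1$, the bound is negative and there is nothing to prove. Otherwise, by Lemma~\ref{lem:ledger}, each of the $q-1$ phases completes more than
\[
N-2\Bigl\lceil\frac{k}{2^a}\Bigr\rceil\ \ge\ \frac{(1-R)n}{a+8}-\frac{2n}{2^a}-4
\]
writes. By the choice of $a$, the second term on the right is at most half the first. Finally, no code guarantees more than $n(q-1)$ writes.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the minimum write deficiency of a flash code is $\Theta(q\min\{n,k\})$. For $n\ge k-1$, its ratio to the lower bound of~\cite{JBB07} tends to $1$ as $q$ grows, uniformly in $n$ and $k$. We have also shown that, at every fixed rate below $1$, a constant fraction of all level transitions can be turned into writes. We have not determined the best constant for a fixed small $q$, such as $q=2$, or the true size of the error term in~\eqref{eq:main}. It would also be useful to have codes of deficiency $O(qk)$ with constants small enough for practical block sizes.

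\end{document}
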